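\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{defin}{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Singularities of convex hulls and minimum functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We give a short proof of Bogaevsky's theorem, which completes the list of singularities of the convex hull of a generic compact hypersurface in four-dimensional space and shows that they have no functional moduli. Near each of the points concerned, the hull is the under-graph of the minimum of a convex family of functions over a fixed convex set. All the normal forms follow from one lemma on such minima. The proof also gives an explicit bound, seven, for the degree of the normal form at a vertex of a support tetrahedron.
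\end{abstract}

\section*{Introduction}

The {\it convex hull\/} of a compact set is the smallest convex set containing it. Its boundary need not be smooth even if the set is a smooth hypersurface. For a closed plane curve, for instance, the curvature jumps where a bitangent segment leaves the curve. The problem is to list, up to diffeomorphism, the germs of the hull that occur for generic hypersurfaces.

In dimension four the list was completed by Bogaevsky \cite{B} (see also \cite{B1,B2}). The present paper contains a simpler proof of his main theorem.

\medskip
{\bf Three-dimensional space.} Zakalyukin \cite{Z} found two singularities for generic surfaces: the simplest one, at the ends of support segments, and the angle one, at the vertices of support triangles.

\medskip
{\bf Four-dimensional space.} Sedykh \cite{S1} found the corresponding normal forms in dimension four. This left the vertices of support tetrahedra and the points of support $A_1A_3$-segments. The singular locus near the end $A_1$ of such a segment was described in \cite{S3}. Bogaevsky determined the hull at all these points, and so confirmed the conjecture of \cite{S2} that there are no functional moduli. From dimension five on, such moduli do occur \cite{S4}.

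The proof in \cite{B} lifts the boundary of the hull to a singular Legendre variety, normalizes the variety by contact transformations, and then classifies its Legendre projections. The last step uses three separate tools. Two normal forms are taken from \cite{S1}, and one comes from Givental's stability theorem \cite{G}. The fourth comes from the finite determinacy theorem for geometric groups, whose hypothesis is checked by means of the minors of an $8\times4$ matrix and a semicontinuity theorem.

\medskip
{\bf Minimum functions.} We use neither contact geometry nor these three tools. The boundary of the hull is written as the graph of the minimum of a convex family over a ray, a quadrant, an octant, or the set of non-negative quartics. Along an $A_1A_3$-segment this is done by writing a quartic as a sum of two squares. Such a minimum is continuously differentiable, so the homotopy method applies directly to its graph. One lemma then reduces all four cases to short computations with polynomials. The only results of singularity theory that we quote are Malgrange's preparation theorem and the stability of the dual of a generic hypersurface. The latter is the starting point in \cite{B} as well.

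Several ideas are borrowed. The coordinates on the dual space, the use of the Euler field and the test cubic for the octant, and the six quadrics for the quartics come from \cite{B}. Lemma~\ref{det} adapts Mather's proof of finite determinacy and Givental's criterion to minimum functions. The Legendre transform has long been used in this subject; see \cite{S5}.

\medskip
{\bf Terminology.} Smooth means $C^\infty$. A property holds for a {\it generic\/} hypersurface if it holds for an open dense set of embeddings of a given closed three-dimensional manifold into $\R^4$. Minima and maxima of germs are taken over small neighborhoods of the base point.

\medskip
{\bf Organization of the paper.} Section~\ref{sc1} states the main result, Theorem~\ref{main}. Section~\ref{sc2} deduces it from Theorems~\ref{hull} and~\ref{forms}, which are proved in Section~\ref{sc3}.

\section{Classification of singularities}\label{sc1}

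\subsection*{Support simplexes}

Let $M\subset\R^4$ be a compact smooth hypersurface without boundary. A {\it support hyperplane\/} meets $M$ and leaves it on one side. A common point has {\it tangency\/} $A_1$ or $A_3$ if the distance to the hyperplane equals $y_1^2+y_2^2+y_3^2$ or $y_1^4+y_2^2+y_3^2$, respectively, in suitable local coordinates on $M$.

\begin{defin}
A {\it $4A_1$-plane\/} is a support hyperplane that meets $M$ in exactly four affinely independent points, all of type $A_1$. They span a {\it support tetrahedron}. An {\it $A_1A_3$-plane\/} is a support hyperplane that meets $M$ in exactly two points, of types $A_1$ and $A_3$. They span a {\it support $A_1A_3$-segment}.
\end{defin}

\subsection*{List of singularities}

Let $(x,y,z,t)$ be coordinates in $\R^4$. For $k=1,2,3$, let $\mu$ consist of the first $k$ of them, and let $\R^k_+$ be the closed positive orthant. For a function $F(p;x,y,z,t)$, $p\in\R^k$, and a symmetric matrix $B$ put
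\[
\mathcal R(F)=\Big\{\min_{p\in\R^k_+}F\le0\Big\},\qquad
F_B=\tfrac12\la Bp,p\ra+\la p,\mu\ra+t .
\]
The singularities below are the germs at the origin of the following sets, up to diffeomorphism.

\medskip
{\bf Singularity $\mathcal R_1$.} The set $\mathcal R(F_B)$ with $k=1$ and $B=1$.

{\bf Singularity $\mathcal R_2^0$.} The set $\mathcal R(F_B)$ with $k=2$, where $B$ has unit diagonal and off-diagonal entry $a+z$, $|a|<1$.

{\bf Singularity $\mathcal R_3$.} The set $\mathcal R(F)$ with $k=3$, where the polynomial $F$ is the sum of $F_B$ and terms of quasidegree at least three. Here $B$ is a constant positive definite matrix with unit diagonal, $t$ has weight two, and the other variables have weight one.

{\bf Singularity $\mathcal V_3$.} The set $t\le\frac12\operatorname{dist}^2((x,y,z),V)$, where $V$ is the convex set
\[
V=\{(u,v,w):\ X^4+uX^2+vX+w\ge0\ \text{ for all }X\in\R\}.
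\]

\subsection*{Result}

The following is the main theorem (Theorem 2) of \cite{B}. There the quasidegree is bounded by an unspecified constant.

\begin{theorem}\label{main}
For a generic compact hypersurface in $\R^4$, the germ of the convex hull is

{\rm1)} $\mathcal R_1$ at every interior point of a support $A_1A_3$-segment;

{\rm2)} $\mathcal R_2^0$ at the end $A_3$ of such a segment;

{\rm3)} $\mathcal V_3$ at the end $A_1$ of such a segment;

{\rm4)} $\mathcal R_3$, with $F$ of quasidegree at most $7$, at every vertex of a support tetrahedron.
\end{theorem}

\section{Reduction to normal forms}\label{sc2}

\subsection*{Convex hulls as under-graphs}

\begin{defin}
Let $\lambda,\mu\in\R^k$ and $\zeta\in\R^{3-k}$. A {\it convex family\/} is a smooth germ at the origin of the form
\[
g(\lambda,\mu,\zeta)=g_2+O\big((|\lambda|+|\mu|)^3\big),\qquad
g_2=\tfrac12\la A(\zeta)\lambda,\lambda\ra-\la\lambda,\mu\ra,
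\]
with $A$ symmetric and positive definite. For a closed convex set $C\subset\R^k$ containing $0$, we denote by $U(C,g)$ the germ at the origin of the under-graph
\[
\{(\mu,\zeta,t):\ t\le\min_{\lambda\in C}g\}.
\]
\end{defin}

For $k=2$ put $\kappa(\zeta)=A_{12}/\sqrt{\det A}$. For $k=3$ let $g_3$ be the cubic part of $g$. Let $\mathcal Y$ be the vector space of pairs consisting of a symmetric $3\times3$ matrix and a cubic form in $(\lambda,\mu)$ of degree at most one in $\mu$.

\begin{theorem}\label{hull}
Fix a non-zero polynomial $D$ on $\mathcal Y$. For a generic hypersurface, the germs of the hull in items {\rm1)--4)} of Theorem~\ref{main} are diffeomorphic to $U(C,g)$, where $g$ is a convex family and, respectively,

{\rm1)} $C=\R_+$;

{\rm2)} $C=\R^2_+$ and $\kappa'(0)\ne0$;

{\rm3)} $C=V$;

{\rm4)} $C=\R^3_+$, $(A,g_3)\in\mathcal Y$ and $D(A,g_3)\ne0$.
\end{theorem}

\subsection*{Normal forms of under-graphs}

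\begin{theorem}\label{forms}
There is a non-zero polynomial $D$ on $\mathcal Y$ such that, for convex families $g$ and $\tilde g$, the germs $U(C,g)$ and $U(C,\tilde g)$ are diffeomorphic in each of the following cases:

{\rm a)} $C=\R_+$ or $\R_+^2$, and $\tilde g=g_2$;

{\rm b)} $C=V$;

{\rm c)} $C=\R^3_+$, the families have the same $7$-jet, $(A,g_3)\in\mathcal Y$ and $D(A,g_3)\ne0$.
\end{theorem}

\subsection*{Deduction of Theorem~\ref{main}}

Apply Theorem~\ref{hull} with the polynomial $D$ of Theorem~\ref{forms}. For $C=V$ take $\tilde g=\frac12|\lambda-\mu|^2-\frac12|\mu|^2$. Adding $\frac12|\mu|^2$ to $t$ gives $\mathcal V_3$.

For an orthant, consider the Legendre transform $f(p,\mu,\zeta)=\max_\lambda(\la p,\lambda\ra-g)$. If $\lambda$ minimizes $g$ on $\R^k_+$ and $p=g_\lambda$, then
\[
\lambda\ge0,\qquad p\ge0,\qquad \la p,\lambda\ra=0,\qquad \lambda=f_p .
\]
Thus $p$ minimizes the convex function $f$ on $\R^k_+$, and $f=-g$ there. Hence $U(\R^k_+,g)=\mathcal R(t+f)$.

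The quadratic part of $f$ is $\frac12\la B(p+\mu),p+\mu\ra$ with $B=A^{-1}$. Take $B\mu$ and $t+\frac12\la B\mu,\mu\ra$ as the new $\mu$ and $t$. Then $t+f$ begins with $F_B$. Multiplying the $p_i$ by positive factors and the $\mu_i$ by their inverses, we make the diagonal entries of $B$ equal to one.

For $k\le2$ we may assume that $g=g_2$, so there are no further terms. For $k=1$ this is $\mathcal R_1$. For $k=2$ the off-diagonal entry is $\alpha=-\kappa/\sqrt{1+\kappa^2}$. Since $\kappa'(0)\ne0$, the function $\alpha-\alpha(0)$ can serve as the coordinate $z$, and we get $\mathcal R_2^0$.

For $k=3$ replace $f$ by its Taylor polynomial of degree seven. This changes the inverse transform $g=\max_p(\la p,\lambda\ra-f)$ by $O((|\lambda|+|\mu|)^8)$, because the points of maximum are $O(|\lambda|+|\mu|)$. By case c) the diffeomorphism type is unchanged, and we get $\mathcal R_3$ with the stated bound. \qed

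\section{Proofs}\label{sc3}

\subsection*{Duality}

The closed half-spaces $\{\la\,\cdot\,,\nu\ra\le c\}$, $|\nu|=1$, form the manifold $\R\times S^3$. Let $M^*$ be the set of those containing $M$. Suppose that $O\in M^*$ is bounded by a $4A_1$- or $A_1A_3$-plane. For each point of tangency $P$ let $M_P$ be a small neighborhood of $P$ in $M$. Near $O$ the set $M^*$ is the intersection of the sets $M_P^*$. Local coordinates $(u,v,w,s)$ centered at $O$ are called {\it adapted\/} if these sets are
\[
\begin{array}{ll}
\{u\ge0\},\ \{v\ge0\},\ \{w\ge0\},\ \{s\ge0\}&\text{for a $4A_1$-plane},\\[2pt]
\{s\ge0\},\ \{(u,v,w)\in V\}&\text{for an $A_1A_3$-plane}.
\end{array}
\]
We use the standard description of the dual of a generic hypersurface.

\medskip
$(*)$ {\it A generic $M$ has finitely many such half-spaces $O$, and each admits adapted coordinates. If $M'$ tends to this $M$, there are diffeomorphisms of $\R\times S^3$, tending to the identity, that carry the set of these half-spaces onto the corresponding set for $M'$ and carry adapted coordinates to adapted coordinates.}

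\medskip
Indeed, by Looijenga's transversality theorem the height mapping $M\times S^3\to\R\times S^3$, $(P,\nu)\mapsto(\la P,\nu\ra,\nu)$, is stable for generic $M$ (see \cite{W,Br}). The germ of $M_P^*$ is the closure of the complement of the image of the corresponding germ of this mapping. So the first assertion follows from the normal forms of the stable multi-germs consisting of four folds, or of a fold and a swallowtail. The second follows from Mather's theorem that the diffeomorphisms relating a proper stable mapping to its perturbations can be chosen to tend to the identity \cite{M}.

Choose affine coordinates $(m,t)\in\R^3\times\R$ in which $O=\{t\le0\}$. The nearby half-spaces are $t+\la\xi,m\ra\le\eta$, and $(\xi,\eta)$ are coordinates near $O$. Put
\[
\ell_m(\xi,\eta)=\eta-\la\xi,m\ra .
\]

\begin{lemma}\label{dual}
Near a point $(m_0,0)$ of the support simplex, the hull is given by $t\le\min\ell_m$, the minimum being taken over any small compact neighborhood of $O$ in $M^*$. The points of minimum tend to $O$ as $m\to m_0$.
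\end{lemma}

\begin{proof}
The point $(m_0,0)$ is a convex combination of points of tangency. Any support hyperplane through it contains one of them, is tangent to $M$ there, and so equals $\{t=0\}$. Thus $O$ is the only zero of $\ell_{m_0}\ge0$ on $M^*$, which gives the second assertion. A nearby point outside the hull is cut off by a support half-space at the nearest point of the hull. By compactness this half-space is close to $O$, which gives the first assertion.
\end{proof}

Near a point of tangency $P=(m_1,0)$ the hypersurface is a graph $t=-\psi(m)$, and $M_P^*$ is given by
\begin{equation}\label{leg}
\eta\ge h(\xi)=\max_m\big(\la\xi,m\ra-\psi(m)\big).
\end{equation}
Let $P$ have type $A_1$. Then $h$ is smooth with positive definite Hessian, and we call its graph the {\it wall\/} of $P$. If $M_P^*=\{s\ge0\}$, then $d\ell_{m_1}$ at $O$ is a positive multiple of $ds$, since $\ell_{m_1}\ge0$ on $M_P^*$.

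{\it Every small displacement of the wall that keeps $O$ on it is induced near $O$ by a small perturbation of $M$ near $P$.} To see this, take the Legendre transform of the new $h$ and glue it to $\psi$ with a fixed cut-off function. The new $\psi$ again has positive definite Hessian and minimum zero, so $t=0$ remains a support hyperplane of the same type.

Finally, we identify a point $(u,v,w)$ with the quartic $\Pi=X^4+uX^2+vX+w$, and tangent vectors with polynomials of degree at most two.

\begin{lemma}\label{cone}
Let $\Pi\in V$. A linear function $L$ that is non-negative on $V-\Pi$ is a linear combination of the evaluations at the real roots of $\Pi$.
\end{lemma}

\begin{proof}
If a tangent vector $\delta$ is positive at these roots, then $\Pi+\varepsilon\delta\in V$ for small $\varepsilon>0$, so $L(\delta)\ge0$. If $\delta$ vanishes at the roots, apply this to $c\pm\delta$ and let $c\to+0$. We get $L(\delta)=0$.
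\end{proof}

\subsection*{Proof of Theorem~\ref{hull}}

Let $M$ satisfy $(*)$. The families constructed below depend continuously on the adapted coordinates. So by $(*)$ the conditions $D\ne0$ and $\kappa'(0)\ne0$ are open, and they concern finitely many points. It is enough to achieve each of them by an arbitrarily small perturbation of $M$.

\medskip
{\bf Points of tangency $A_1$ (items 3 and 4).} Put the point at the origin and let its wall be $s=0$. Then $M^*=C\times\{s\ge0\}$ with $C=V$ or $\R^3_+$. For small $m$ the function $\ell_m$ increases with $s$, so its minimum is attained on the wall. Parametrize the wall by $\lambda=(u,v,w)$. By Lemma~\ref{dual} the hull is the under-graph of the minimum over $C$ of
\[
g=h(\xi(\lambda))-\la\xi(\lambda),m\ra .
\]
Here $h$ has a non-degenerate zero minimum at $0$, and $\xi(\lambda)$ is a local diffeomorphism. So $g$ is a convex family in the linear coordinates $\mu$ defined by $\la d\xi(0)\lambda,m\ra=\la\lambda,\mu\ra$. It has degree one in $\mu$.

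For a $4A_1$-plane, take the formulas expressing $(\xi,\eta)$ through $(\lambda,s)$. Add small quadratic and cubic forms in $\lambda$ to $\eta$, and small quadratic forms in $\lambda$ to the components of $\xi$. This displaces the four walls slightly, so it comes from a small perturbation of $M$. It produces an arbitrary small change of $(A,g_3)$ in $\mathcal Y$. Hence we can achieve $D\ne0$.

\medskip
{\bf Other points of an $A_1A_3$-segment (items 1 and 2).} Let the ends $A_3$ and $A_1$ be at $m=0$ and $m=m_1$, and let $m_0=\theta m_1$, $0\le\theta<1$. The function $\ell_0=\eta$ is non-negative on $V\times\R$ near $O$. By Lemma~\ref{cone} its differential at $O$ is a positive multiple of $dw$. Since $\ell_{m_0}=(1-\theta)\eta+\theta\ell_{m_1}$, at $O$ we have
\[
d\ell_{m_0}=\gamma\,dw+\theta\gamma_1\,ds,\qquad\gamma,\gamma_1>0 .
\]
Thus for $m$ near $m_0$ the function $\ell_m$ increases with $w$. At a point of minimum the quartic therefore has a real root $\tau$, and so it equals $(X-\tau)^2((X+\tau)^2+b)$ with small $\tau$ and $b\ge0$. This is the case $\sigma=\tau^2$ of the sum of squares
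\begin{equation}\label{sos}
(X^2-\sigma)^2+b(X-\tau)^2,\qquad
(u,v,w)=(b-2\sigma,\ -2b\tau,\ \sigma^2+b\tau^2).
\end{equation}
All quartics (\ref{sos}) with $b\ge0$ lie in $V$. Hence we may minimize $\ell_m$ over small {\it independent\/} variables $\sigma$, $\tau$, $b\ge0$, $s\ge0$. If $\theta>0$, the minimum has $s=0$, and we put $s=0$ and $\lambda=b$. If $\theta=0$, we put $\lambda=(b,s)$. We now eliminate $\tau$ and $\sigma$.

Since $\tau$ disappears from (\ref{sos}) when $b=0$, we can write
\[
\ell_m=G_0(\sigma,s,m)+b\,G_1(\sigma,\tau,b,s,m).
\]
For $\sigma=b=s=0$ and $m=m_0$ we have $G_1=\gamma\tau^2$. So $G_1$ has a non-degenerate minimum in $\tau$, which depends smoothly on the other variables. As $b\ge0$, the same $\tau$ minimizes $\ell_m$. After this $\tau$ is substituted, $\ell_{m_0}$ has no linear part in $(\sigma,\lambda)$, and its quadratic part is
\[
Q=\gamma\sigma^2+H(b-2\sigma,s)
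\]
for some quadratic form $H$.

The form $Q$ is positive definite. Indeed, $\psi(m)\le\mathrm{const}\,|m|^2$ at the end $A_3$, so (\ref{leg}) gives $\eta\ge c|\xi|^2$ on $V\times\R$ near $O$, with $c>0$. Also $\theta\ell_{m_1}\ge0$, because $\theta=0$ or $s=0$. Therefore
\[
Q\ge(1-\theta)c\,|d\xi(b-2\sigma,0,0,s)|^2
\]
on the half-space $b\ge0$, and hence everywhere. The map $d\xi$ is injective on $\ker d\eta=\ker dw$. So the right side vanishes only when $b-2\sigma=s=0$, and there $Q=\gamma\sigma^2$.

Minimizing over $\sigma$ now gives a smooth function $g(\lambda,m)$ with $g_\lambda=0$ and $g_{\lambda\lambda}$ positive definite at $(0,m_0)$. Since $g_m=-\xi$, the mixed derivative $g_{m\lambda}$ at this point sends $\lambda$ to $-d\xi(b-2\sigma,0,0,s)$, where $\sigma$ is determined by $Q_\sigma=0$. If this vector is zero, then $b-2\sigma=s=0$ and $0=Q_\sigma=2\gamma\sigma$, so $\lambda=0$. Thus $\mu=-g_\lambda(0,m)$ can be completed to coordinates $(\mu,\zeta)$ centered at $m_0$. Subtracting $g(0,m)$ from $g$ and from $t$, we obtain the required convex family.

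\medskip
{\bf The condition $\kappa'(0)\ne0$.} Let $\theta=0$. For small $z$ let $O_z$ be the point with $\Pi=(X^2-z^2)^2$ and $s=0$. Define $m(z)$ by requiring $d\ell_{m(z)}$ at $O_z$ to be proportional to $z^2du+z\,dv+dw$, the differential of the value $\Pi(z)$. Since $O_z$ is at distance of order $z^2$ from $O$, the term $z\,dv$ gives $m'(0)\ne0$. By (\ref{sos}),
\[
\ell_{m(z)}=\mathrm{const}+\gamma(z)\big[(\sigma-z^2)^2+b(\tau-z)^2\big]+\dots,\qquad\gamma(z)>0,
\]
where the dots are of second order in $(u,v,w,s)-O_z$. So for $\lambda=0$ the eliminated variables are $\sigma=z^2$ and $\tau=z$, and $g_\lambda(0,m(z))=0$. Thus the curve $m(z)$ is the $\zeta$-axis, and we may take $\zeta=z$. Moreover, in computing $A(z)$ we may freeze $\tau=z$, because $\tau-z$ contributes only to terms of third order in $(\sigma-z^2,b,s)$.

Now displace the wall $s=0$ to $\tilde s=s+cv=0$, with $c$ small. The coordinates $(u,v,w,\tilde s)$ are adapted to the perturbed hypersurface, and $O_z$ and $m(z)$ are unchanged. For $\tau=z$ we have $s=\tilde s+2czb$. This shear preserves $\det A$ and adds $2czA_{22}$ to $A_{12}$. So it changes $\kappa'(0)$ by a non-zero multiple of $c$. \qed

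\subsection*{The homotopy method}

Join two convex families by the segment $g^\varepsilon=g+\varepsilon(\tilde g-g)$, $0\le\varepsilon\le1$. It consists of convex families, and we omit the superscript. By strict convexity, the minimum $\varphi(\mu,\zeta,\varepsilon)$ of $g$ on $C$ is attained at a unique point, which depends continuously on the parameters. Let $\Sigma$ be the set of these points in $(\lambda,\mu,\zeta,\varepsilon)$-space. If $\lambda,\lambda'$ are the points of minimum for parameter values $\omega,\omega'$, then
\[
g(\lambda',\omega')-g(\lambda',\omega)\le\varphi(\omega')-\varphi(\omega)\le g(\lambda,\omega')-g(\lambda,\omega).
\]
Hence $\varphi$ is $C^1$, and its derivatives are the corresponding partial derivatives of $g$ on $\Sigma$. This is Danskin's formula \cite{Da}.

Fix $\varepsilon_0\in[0,1]$ and consider smooth germs at $(0,0,0,\varepsilon_0)$. Let $J$ be the ideal generated by $\lambda$ and $\mu$, and let $I$ be the ideal of germs vanishing on $\Sigma$. Homogeneous parts, including $g_2$ and $g_3$, are now taken in $(\lambda,\mu)$ at $\zeta=0$, $\varepsilon=\varepsilon_0$. The elements of $I\cap J^2$ are called {\it relations}. For example, if $C$ is an orthant, the products $\lambda_ig_{\lambda_i}$ are relations.

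Let $S=\bigoplus S_j$ be the graded quotient of $\R[\lambda,\mu]$ by the ideal generated by the quadratic parts of the relations. Let $W\subset S$ be the $\R[\mu,g_2]$-submodule generated by $1,\lambda_1,\dots,\lambda_k$ and, if $C=\R_+^3$, also by $g_3$.

\begin{lemma}\label{det}
Let $n\ge2$. Suppose that for every $\varepsilon_0$ we have $\partial_\varepsilon g\in J^n$ and $S_j\subset W$ for all $j\ge n$. Then the under-graphs at the two ends of the segment are diffeomorphic.
\end{lemma}

\begin{proof}
Let $T$ be the set of germs that coincide on $\Sigma$ with a sum
\[
a_0+\sum a_ig_{\mu_i},
\]
where $a_0,\dots,a_k$ are smooth functions of $(\mu,t,\zeta,\varepsilon)$, vanishing for $\mu=0$, $t=0$, into which $t=g$ is substituted. It is a module over the smooth functions of $(\mu,g,\zeta,\varepsilon)$. If $C=\R^3_+$, it contains the germ
\[
e=\sum\lambda_ig_{\lambda_i}+\sum\mu_ig_{\mu_i}-2g\in J^3,
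\]
whose cubic part is $g_3$ by Euler's formula.

We claim that $J^n\subset T$. Let $\mathfrak n$ be the ideal generated by $\mu,g,\zeta,\varepsilon-\varepsilon_0$. By hypothesis, a form of degree $j\ge n$ can be expressed homogeneously through the generators of $W$ and the quadratic parts of relations. In this expression replace $g_2$ by $g$, the generators $\lambda_i$ and $g_3$ by $-g_{\mu_i}$ and $e$, and the quadratic parts by the relations themselves. We get an element of $T\cap J^j$ whose part of degree $j$ is the given form. Therefore
\begin{equation}\label{step}
J^j\subset (T\cap J^j)+J^{j+1}+\mathfrak nJ^j,\qquad j\ge n .
\end{equation}
If also $j\ge4$, this element lies in $I+\mathfrak n$. Then $J^j\subset I+\mathfrak n+J^{j+1}$, and so $J^j\subset I+\mathfrak n$ by Nakayama's lemma.

Consider the finitely generated module $N=(J^n+I)/I$. We have just shown that a power of $J$ annihilates $N/\mathfrak nN$. So this quotient is finite-dimensional, and by (\ref{step}) it is spanned by elements of $T\cap J^n$. Malgrange's preparation theorem \cite[Ch.~IV, \S3]{GG} says that finitely many elements spanning $N/\mathfrak nN$ generate $N$ over the smooth functions of $(\mu,g,\zeta,\varepsilon)$. This proves the claim.

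In particular $\partial_\varepsilon g\in T$. By Danskin's formula, $\varphi_\varepsilon=a_0+\sum a_i\varphi_{\mu_i}$ on the graph $t=\varphi$. So the smooth vector field
\[
\partial_\varepsilon+a_0\partial_t-\sum a_i\partial_{\mu_i}
\]
is tangent to this $C^1$ hypersurface. By Peano's theorem on the graph and uniqueness of solutions in the ambient space, its flow preserves the graph, and hence each of its sides. It also preserves the $\varepsilon$-axis. Thus the diffeomorphism type of $U(C,g^\varepsilon)$ is locally constant on $[0,1]$.
\end{proof}

\subsection*{Proof of Theorem~\ref{forms}}

We check the hypothesis of Lemma~\ref{det} with $n=3$, $2$ and $8$ in cases a), b) and c), respectively. The components of $\lambda$ are denoted by $u,v,w$, and those of $\mu$ by $x,y,z$. The sign $\equiv$ means congruence modulo $W$. Congruences may be multiplied by polynomials in $\mu$.

For an orthant we use only the relations $\lambda_ig_{\lambda_i}$, and we take $S$ to be defined by these alone. Their sum shows that $-2g_2$ equals $\rho=\la\lambda,\mu\ra$ in $S$. So $\rho W\subset W$.

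\medskip
{\bf Cases $\R_+$ and $\R_+^2$.} For $k=1$ we have $Au^2=xu$, so $W=S$.

For $k=2$ rescale the variables so that $A$ has unit diagonal and off-diagonal entry $\beta$, $|\beta|<1$. Then
\[
u^2=xu-\beta uv,\qquad v^2=yv-\beta uv .
\]
Modulo $\mu$ we get $u^2v=-\beta uv^2=\beta^2u^2v$, so all cubic monomials vanish modulo $\mu$. Thus $1,u,v,uv$ generate $S$ over $\R[\mu]$. Next,
\[
0\equiv\rho u\equiv(y-\beta x)uv,\qquad0\equiv\rho v\equiv(x-\beta y)uv .
\]
Hence $x\,uv\equiv y\,uv\equiv0$, and $S_j\subset W$ for $j\ge3$.

\medskip
{\bf Case $V$.} Put $(p,q,r)=g_\lambda$. At a point of $\Sigma$ this covector is, by Lemma~\ref{cone}, a linear combination $L$ of evaluations at the real roots of $\Pi$. Put $L_i=L(X^i)$, so that $(L_2,L_1,L_0)=(p,q,r)$.

The real roots are multiple, so $L$ annihilates all multiples of $\Pi$ and $\Pi'$. Applying it to $\Pi'$ and $X\Pi'$ gives
\[
4L_3=-2uq-vr,\qquad 4L_4=-2up-vq .
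\]
These formulas extend $L_3$ and $L_4$ to germs in $J^2$. Applying $L$ to $4\Pi-X\Pi'=2uX^2+3vX+4w$ multiplied by $1$, $X$ and $X^2$ gives the relations
\[
2up+3vq+4wr,\qquad 3vp+4wq+2uL_3,\qquad 4wp+3vL_3+2uL_4 .
\]
Since $\Pi$ has no cubic term, two distinct real roots must be opposite. So $X^2$ is constant on the real roots, which gives two more relations,
\[
pq-rL_3,\qquad p^2-rL_4 .
\]
The terms containing $L_3$ or $L_4$ lie in $J^3$.

Now set $\mu=0$ in the quadratic parts, so that $(p,q,r)=A\lambda$, and adjoin the positive definite form $2g_2=up+vq+wr$. We claim that these six forms span all quadratic forms in $\lambda$. By definiteness $p,q,w$ are linear coordinates. So $wp$, $pq$, $p^2$ give all multiples of $p$. On the plane $p=0$ the other three forms give $wq$, $vq$ and $wr$. Since $vq+wr$ is definite on this plane, $vq$ and $wr$ are, modulo $wq$, positive multiples of $q^2$ and $w^2$. This proves the claim.

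Thus $S_2$ lies in the ideal generated by $\mu$ and $g_2$. Induction on the degree gives $W=S$.

\medskip
{\bf Case $\R_+^3$.} Here $A$ and $g_3$ do not depend on $\varepsilon$. It suffices to have $S_8\subset W$. Indeed, since $\rho\in\mu S$, this gives $S_8=\mu S_7$. Hence $S_{j+1}=\mu S_j\subset W$ for all $j\ge8$.

The inclusion $S_8\subset W$ says that a certain finite list of forms, whose coefficients are polynomials in $(A,g_3)\in\mathcal Y$, spans all forms of degree eight. Let $D$ be the sum of the squares of the corresponding minors. To prove that $D$ is a non-zero polynomial, we need only one example. Take
\[
A=\mathrm{Id},\qquad g_3=c_1x\,vw+c_2y\,uw+c_3z\,uv,\qquad(c_1,c_2,c_3)=(3,2,1).
\]
Then $u^2=xu$, $v^2=yv$, $w^2=zw$, so the square-free monomials in $u,v,w$ generate $S$ over $\R[\mu]$. We use only that the $c_i$ are positive and distinct, so each conclusion below remains true after a permutation of the three indices.

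The elements $(\rho-x^2)^iu=(yv+zw)^iu$ lie in $W$. For $i=1,2,3$ this reads
\begin{align}
y\,uv+z\,uw&\equiv0,\label{e1}\\
y^3uv+z^3uw+2yz\,uvw&\equiv0,\label{e2}\\
y^5uv+z^5uw+3(y^2+z^2)yz\,uvw&\equiv0.\label{e3}
\end{align}
Consider the ideal of those $\phi\in\R[\mu]$ for which $\phi\,uv\equiv0$. We find four of its elements.

By (\ref{e1}) and its permutations, $z\,uw\equiv-y\,uv$, $z\,vw\equiv-x\,uv$ and $x\,uw+y\,vw\equiv0$. Multiply the last congruence and $g_3\equiv0$ by $z$, and substitute the first two. This shows that the ideal contains
\[
xy\qquad\text{and}\qquad c_3z^2-c_1x^2-c_2y^2 .
\]
Next, multiply (\ref{e2}) by $3(y^2+z^2)$, subtract twice (\ref{e3}), and use (\ref{e1}). This shows that the ideal contains $y(y^4-z^4)$, and by symmetry $x(x^4-z^4)$.

Modulo the two quadrics, these quintics are $(1-c_2^2/c_3^2)y^5$ and $(1-c_1^2/c_3^2)x^5$. So the ideal contains all quintics in $x,y$. Using the second quadric to eliminate $z^2$, we see that it contains all sextics in $x,y,z$. The same holds with $uw$ or $vw$ in place of $uv$.

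It remains to treat the multiples of $uvw$. Work modulo $W$ and the $\R[\mu]$-span of $uv,uw,vw$. By (\ref{e2}) and its permutations, $uvw$ is annihilated by $yz$, $xz$ and $xy$. By $\rho g_3\equiv0$ it is annihilated by $c_1x^2+c_2y^2+c_3z^2$. The ideal generated by these four quadrics contains all cubics. So every element of $S_8$ is congruent to a combination of $uv,uw,vw$ with sextic coefficients, and therefore lies in $W$. \qed

\begin{remark}
Besides Theorem~\ref{main}, it is shown in \cite{B} that $\mathcal R_3$ has at least nine moduli. In the present setting this is a dimension count. The boundary of $U(\R^3_+,g)$ consists of pieces of eight smooth graphs, those of the minima of $g$ on the coordinate subspaces. A diffeomorphism between two such germs permutes the pieces. The three quadrics defining $S$ cut out a reduced union of eight $3$-planes, one for each graph. So varying the quadratic and cubic terms of $g$ varies the $3$-jets of the graphs with rank at least $\dim S_2+\dim S_3=18+38=56$. After subtracting $g(0,\mu)$ and taking $-g_\lambda(0,\mu)$ as the new $\mu$, these variations lie in $\mathcal Y$, so they come from perturbations of $M$.

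A vector field $a_0\partial_t-\sum a_i\partial_{\mu_i}$ preserving the origin and the tangent plane there acts on these jets through the terms of quasidegrees $2,3$ in $a_0$ and $1,2$ in $a_1,a_2,a_3$. There are $20+30$ such terms, and the three fields $\mu_j(2t\partial_t+\sum\mu_i\partial_{\mu_i})$ act trivially. Hence the diffeomorphism classes have codimension at least $56-47=9$.
\end{remark}

\end{document}
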